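\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newenvironment{sciabstract}{\begin{quote}\bf}{\end{quote}}

\title{Measuring the joint quantum state of a photoelectron and its ion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
Photoelectron tomography returns a density matrix summed over the states of the ion. It requires a calibrated spectrometer response, and it quantifies entanglement only if the ion--electron pair is assumed to be pure. Here, we show theoretically that ionization by a phase-locked pulse pair removes these three restrictions, although only the electron is detected. The density matrix of each ionization channel follows in closed form. For two channels, the spectrometer need only be correct on average, and we give a task on which the protocol is exponentially faster than single-pulse tomography. With one continuum per channel, the data determine the mixed state of the pair up to ionic phases. In general they give a lower bound on its distillable entanglement, valid for light of any coherence and exact in the usual model of argon. In that model, published purities imply 0.57 ebit or more in the electron's energy, and 1.57 ebits or more when spin and angular momentum are included.
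\end{sciabstract}

\paragraph*{Introduction}

Schr\"odinger pointed out in 1935 that two particles which have interacted can no longer be described one at a time~\cite{Schrodinger}. Photoionization is a basic example. Entanglement between the ion and the departing electron limits the coherence of both~\cite{Pabst}, and it can be controlled with sequences of extreme ultraviolet (XUV) pulses~\cite{Vrakking,Koll,Stenquist}. Its measurement calls for quantum state tomography (QST). After the development of Mixed-FROG~\cite{Bourassin} and SQUIRRELS~\cite{Priebe}, Laurell \textit{et al.} used the KRAKEN protocol~\cite{Kraken}, based on a bichromatic infrared (IR) probe, to reconstruct photoelectron density matrices $\rho$ with purity $\gamma=\tr\rho^2=0.94\pm0.06$ in helium and $0.65\pm0.02$ in argon~\cite{Laurell}. From the latter they inferred a concurrence $\sqrt{2(1-\gamma)}=0.84$. Later work has proposed a single-scan version~\cite{Rainbow}, extracted emission dynamics from $\rho$~\cite{Berkane}, and brought bichromatic tomography to the electron microscope~\cite{Fang}.

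These methods share three limitations. First, they add up the ionic channels, so they do not give the state of the pair. Second, the spectrometer response looks exactly like decoherence and has to be measured separately and deconvolved. Third, the purity measures entanglement only if the pair is in a pure state. Otherwise $\sqrt{2(1-\gamma)}$ is an upper bound on the concurrence, and noise increases it. The central value for helium would give $0.35$, although only one ionic level is populated. Bell tests avoid the purity assumption, but require measurements on both particles~\cite{Ruberti}. Recent witnesses based on photoelectron interferometry concern the entanglement of the light~\cite{Stammer}.

In this work, we combine the KRAKEN probe with a phase-cycled XUV pulse pair, a tool already used in Fourier-transform spectroscopy~\cite{Koll,Wituschek}. As in optical pulse characterization~\cite{Walmsley}, a delay and a spectral shear together sample the whole time--frequency plane. The delay then provides the energy resolution, and the spectrometer is needed only to tell the ionic channels apart. We show that its lowest moments suffice for this. We then reconstruct the state of the pair and bound its entanglement without assuming purity. No new measurements or simulations are reported. The longer proofs are in the supplementary material (SM) below.

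\paragraph*{Principle of the measurement}

We set $\hbar=1$, give entropies $S$ in bits, and extend the energy axis to the real line. A target in a nondegenerate ground state absorbs one XUV photon of energy $E$. The ion is left in one of $n$ stable levels, with known and distinct ionization energies $I_j$, and the electron has energy $\epsilon=E-I_j$. We write the transition amplitude as $M(E)\ket{c_j(E)}$, with $M\geq0$ and $\sum_j\|c_j(E)\|^2=1$. The vector $c_j(E)$ belongs to the finite-dimensional space $\mathcal H_j\otimes\mathcal K$, where $\mathcal H_j$ contains the sublevels of level $j$ and $\mathcal K$ the spin and partial waves of the electron. To first order in the field $F(E)$, the state of the pair is
\begin{equation}
\varrho=V\Gamma V^\dagger,\qquad
V\ket{E}=\sum_j\ket{c_j(E)}\otimes\ket{E-I_j}.
\label{eq:joint}
\end{equation}
Here $V$ is an isometry, and $\Gamma(E,E')\propto M(E)M(E')\langle F(E)F^*(E')\rangle$ is a density matrix that contains the first-order coherence of the light. We assume only that $\Gamma$ has finite entropy and finite spectral moments. The amplitudes may depend on energy in any way. When the $c_j$ are constant, we call the continuum \emph{flat}.

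Our first goal is to measure the channel-resolved matrices
\begin{equation}
\sigma_j(E,E')=\langle c_j(E')|c_j(E)\rangle\,\Gamma(E,E').
\end{equation}
Channel $j$ has probability $p_j=\tr\sigma_j$ and photoelectron state $\rho_j(\epsilon,\epsilon')=\sigma_j(\epsilon+I_j,\epsilon'+I_j)/p_j$. Existing methods measure $\rho=\sum_jp_j\rho_j$. The protocol has three steps.
\begin{enumerate}
\item The XUV pulse is split into two replicas with delay $T$ and relative phase $\alpha$. This multiplies $F(E)$ by $[1+e^{i(ET+\alpha)}]/2$.
\item The electron absorbs a photon from a bichromatic probe with frequency difference $\nu=\omega_1-\omega_2$ and relative phase $\beta$. We use the KRAKEN description of this step~\cite{Kraken}: both components are monochromatic, they do not drive the ion, and their coupling strength does not depend on the state of the electron. With $\omega_1$ subtracted from the final energy, the sideband amplitude is proportional to $\psi(\epsilon)+e^{i\beta}\psi(\epsilon+\nu)$.
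\item The spectrometer isolates this sideband, detects it with uniform efficiency, and returns a reading $y$. The distribution of $y$ depends only on the true energy $\epsilon$, and the moments of the error $y-\epsilon$ are bounded uniformly in $\epsilon$.
\end{enumerate}
The phases $\alpha$ and $\beta$ are drawn independently and uniformly from $\{0,2\pi/3,4\pi/3\}$.

For one realization of the field, put $f_j=FMc_j$. The sideband amplitude in channel $j$, at energy $E-I_j$, is proportional to
\[
\big[1+e^{i(ET+\alpha)}\big]f_j(E)+e^{i\beta}\big[1+e^{i((E+\nu)T+\alpha)}\big]f_j(E+\nu).
\]
We take its squared norm and average over the light. The result contains only the harmonics $0,\pm1$ of each phase, which the three-step cycle separates. Its constant term is $2\sigma_j(E,E)+2\sigma_j(E+\nu,E+\nu)$. Summed over $j$ and integrated over $E$, this gives $4$ for every state and every $(\nu,T)$. The coefficient of $e^{i(\alpha-\beta)}$ is $\sigma_j(E,E+\nu)e^{iET}$. Averages over the detected electrons therefore satisfy
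\begin{equation}
Y_m(\nu,T)\equiv4\big\langle e^{-i(\alpha-\beta)}y^m\big\rangle
=\sum_j\int dE\,e^{iET}P_m(E-I_j)\,\sigma_j(E,E+\nu),
\label{eq:signal}
\end{equation}
where $P_m(\epsilon)$ is the mean of $y^m$ at true energy $\epsilon$.

\paragraph*{Quantum state tomography of individual ionization channels}

Let $\tilde Y_m(\nu,E)=(2\pi)^{-1}\int dT\,e^{-iET}Y_m(\nu,T)$. For a single channel, as in helium, $P_0=1$ gives $\sigma_1(E,E+\nu)=\tilde Y_0(\nu,E)$, whatever the spectrometer response. For two channels, as in argon, suppose only that the spectrometer is unbiased, $P_1(\epsilon)=\epsilon$. Then $\tilde Y_0=\sigma_1+\sigma_2$ and $\tilde Y_1=(E-I_1)\sigma_1+(E-I_2)\sigma_2$. With $\Delta=I_2-I_1>0$,
\begin{equation}
\sigma_1(E,E+\nu)=\frac{\tilde Y_1-(E-I_2)\tilde Y_0}{\Delta},\qquad
\sigma_2(E,E+\nu)=\frac{(E-I_1)\tilde Y_0-\tilde Y_1}{\Delta}.
\label{eq:inversion}
\end{equation}
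The width and shape of the response may be unknown and may vary with energy. The two photoelectron lines need not be resolved.

For $n$ channels, suppose that the first $n-1$ moments of $y-\epsilon$ are known constants. Then $P_m$ is a known monic polynomial of degree $m$ for $m<n$. The matrix $[P_m(E-I_j)]$ has the Vandermonde determinant $\pm\prod_{j<k}(I_k-I_j)\neq0$, so Eq.~\eqref{eq:signal} again determines every $\sigma_j$.

The inversion is also stable against counting noise. Let $O$ be an operator with a smooth, rapidly decreasing (Schwartz) kernel, for example a transition operator between two Hermite--Gauss modes. For two channels and a reading error of root-mean-square (rms) size at most $w$, $N$ independent sideband electrons give an unbiased estimate of $\tr(O\sigma_j)$ with
\begin{equation}
\text{rms error}\leq\frac{4Z}{\sqrt N}\Big(1+\frac w\Delta\Big).
\label{eq:error}
\end{equation}
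The explicit constant $Z$ depends on $O$, on $\Delta$, and on the centre and width of the spectrum, but not on the spectrometer (SM, Section S1).

Changing the probe alone cannot achieve this. In their usual descriptions, with energy-independent couplings, the probes of Refs.~\cite{Bourassin,Priebe,Kraken,Rainbow,Fang} commute with translations of the electron energy. A blur of the reading is then indistinguishable from a blur of the state, and information is lost even if the blur is known. As an example, consider a flat continuum and two Gaussian wave packets of rms bandwidth $b$, separated by a time $L\geq2/b$. The task is to distinguish their superposition (purity 1) from their mixture (purity close to $1/2$), with success probability $2/3$. With a Gaussian response of width $w$, every single-pulse scheme with translation-invariant probes, even an adaptive one, needs
\begin{equation}
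N\geq\frac23\exp\!\left[\frac{b^2w^2L^2}{2(b^2+w^2)}\right]
\label{eq:lower}
\end{equation}
ionization events. The pulse-pair protocol succeeds with $3200$ sideband electrons for every such $L$ and every $w$ (SM, Section S2). In our probe model the sideband fraction does not depend on $L$, so the gain is exponential in $L^2$.

\paragraph*{Quantum state tomography of the ion--photoelectron pair}

Coherences between different ionic levels never appear in an electron signal. They can nevertheless be recovered, because all channels inherit the same $\Gamma$. Suppose that each level has one continuum, $c_j(E)=a_j(E)\phi_j$ with a fixed unit vector $\phi_j$, as in Ref.~\cite{Laurell}. Suppose also that the spectrum occupies an interval on which $\Gamma$ and the $a_j$ are continuous, with $\Gamma(E,E)>0$ and $a_j\neq0$. Neither $\Gamma$ nor the $a_j$ need to be known.

The ratios $r_j=a_j/a_1$ satisfy
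\begin{equation}
r_j(E)\,r_j^*(E')=\sigma_j(E,E')/\sigma_1(E,E')
\end{equation}
near the diagonal, where $\sigma_1\neq0$. If $r_j'$ is a second solution, then $z=r_j'/r_j$ obeys $z(E)z^*(E')=1$ near the diagonal. Hence $z$ has unit modulus and is locally constant, so it is constant on the interval. The data thus fix each $r_j$ up to one phase, and Eq.~\eqref{eq:joint} gives
\begin{equation}
\bra{\phi_j,E-I_j}\varrho\ket{\phi_k,E'-I_k}=r_j(E)\,r_k^*(E')\,\sigma_1(E,E').
\label{eq:pair}
\end{equation}
This is the complete density matrix of the pair in the basis $\phi_j$, up to the phases of the $\phi_j$. Those phases amount to a unitary on the ion, which no measurement on the electron can reveal. In particular, the purity of the pair becomes a measured quantity.

\paragraph*{Entanglement of a mixed ion--photoelectron state}

We now return to arbitrary amplitudes $c_j(E)$. We quantify entanglement by the number $D$ of Bell pairs (ebits) that can be distilled per ionization event, in the limit of many events, by local operations and messages from the ion to the electron~\cite{DW}. It is a lower bound on the two-way distillable entanglement and on the entanglement of formation.

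Two partitions are of interest. The \emph{particle partition} separates the ion from the whole electron. The \emph{energy partition} separates the electron's energy from everything else. It is obtained by absorbing $\mathcal K$ into the $\mathcal H_j$, and it is the one in which the six sublevels of Ar$^+$ reduce to the two states of Ref.~\cite{Laurell}.

The measured $\sigma_j$ determine the two quantities
\begin{equation}
\chi=S(\rho)-\sum_jp_jS(\rho_j),\qquad
\eta=\sum_j\int dE\,\sigma_j(E,E)\log_2\frac{\sigma_j(E,E)}{p_j\sum_k\sigma_k(E,E)}.
\end{equation}
The first is the Holevo information that the electron carries about the ionic level. The second is the mutual information between that level and the photon energy. It vanishes if the branching ratios are constant across the spectrum. For every state of the form \eqref{eq:joint}, we prove (SM, Section S3)
\begin{equation}
D\geq\mu+\chi-\eta .
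\label{eq:main}
\end{equation}
Here $\mu\geq0$ is the mean entropy of the ionic sublevels at fixed $j$ and $E$. It is zero in the energy partition. In the particle partition, symmetry alone gives $\mu\geq1$ for a closed-shell atom and linearly polarized light in the dipole approximation. This term is the angular-momentum entanglement known from monochromatic photoionization~\cite{Radtke}.

For a flat continuum we obtain $D$ exactly, for every $\Gamma$ (SM, Section S4):
\begin{equation}
D_{\rm energy}=S(\rho)-S(\Gamma)=\chi,\qquad
D_{\rm particle}=S\Big(\sum_jp_j\,\kappa_j\otimes\rho_j\Big)-S(\Gamma),
\label{eq:exact}
\end{equation}
where $\kappa_j$ is the spin and angular state of the electron in channel $j$. Equation~\eqref{eq:main} is therefore an equality in the energy partition. It is also one in the particle partition if the $\kappa_j$ coincide, as for pure $s$-wave emission, where $D_{\rm particle}=1+\chi$. Since a normalizable spectrum differs from all its translates, $\chi>0$ whenever two levels are populated. No degree of incoherence of the pulse removes this entanglement completely.

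The bound also responds to imperfections in the safe direction. Timing jitter between the XUV pair and the probe applies the same random time shift to all $\rho_j$. This leaves $\eta$ unchanged and can only lower $\chi$. Nor is any interpolation between subdiagonals needed. The shears $\nu=0,\delta,\dots,(d-1)\delta$ give the $d\times d$ matrices $[m_j(\epsilon)]_{kl}=\rho_j(\epsilon+k\delta,\epsilon+l\delta)/d$. With $m=\sum_jp_jm_j$,
\begin{equation}
\chi\geq\chi_{\delta,d}\equiv\sum_jp_j\int d\epsilon\,\tr\big[m_j(\log_2m_j-\log_2m)\big],
\label{eq:finite}
\end{equation}
and $\chi_{\delta,d}\to\chi$ as $\delta\to0$ and $d\delta\to\infty$ (SM, Section S5).

To use existing data, we need a bound in terms of purities. Let $h$ be the binary entropy and let $s(\gamma)=h[(1+\sqrt{2\gamma-1})/2]$ be the entropy of a qubit of purity $\gamma\geq1/2$. For $\gamma<1/2$, set $s(\gamma)=1+(1/2-\gamma)/\ln2$. We show that $S(\rho)-s(\tr\rho^2)$ is concave in every dimension (SM, Section S6). Consequently
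\begin{equation}
\chi\geq s(\tr\rho^2)-\sum_jp_j\,s(\tr\rho_j^2).
\label{eq:purity}
\end{equation}
This holds even though the purity of a mixed continuum state places no upper limit on its entropy.

We apply Eq.~\eqref{eq:purity} to Ref.~\cite{Laurell} under two assumptions: the light was the same for both gases, and their transition amplitudes are constant across its bandwidth. Then $\eta=0$, and each argon channel has the purity $\gamma_0$ measured in helium. It follows that
\begin{equation}
s(\gamma)-s(\gamma_0)\leq D_{\rm energy}\leq s(\gamma),\qquad
D_{\rm particle}\geq1+s(\gamma)-s(\gamma_0).
\label{eq:argon}
\end{equation}
The upper bound is the value obtained by assuming a pure pair. The lower bounds are the best that these two purities allow (SM, Section S6). Table~\ref{tab} lists the results. For comparison, the Pinsker-type bound on $\chi$~\cite{Kim} gives $(\gamma_0-\gamma)/\ln2\approx0.42$ in place of $0.57$. The Mintert--Buchleitner inequality~\cite{MB} also uses a difference of purities, but it bounds the concurrence and gives no distillation rate.

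\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\gamma_0$ (helium) & $\gamma$ (argon) & $D_{\rm energy}$ & $D_{\rm particle}$\\ \hline
Central values & 0.94 & 0.65 & 0.57 to 0.78 & $\geq1.57$\\ \hline
Full quoted intervals & 0.88 to 1 & 0.63 to 0.67 & 0.39 to 0.81 & $\geq1.39$\\ \hline
\end{tabular}
\caption{Distillable entanglement in argon, in ebits, from Eq.~\eqref{eq:argon} and the purities of Ref.~\cite{Laurell}. Bounds are rounded outward. They are conditional on the two assumptions stated in the text, which a pulse-pair measurement would not need for the lower bounds.}
\label{tab}
\end{table}

\paragraph*{Conclusion}

An XUV pulse pair extends photoelectron QST to the individual ionization channels and, with one continuum per channel, to the mixed state of the ion--electron pair. It needs neither coincidence detection nor deconvolution of the spectrometer response, and it turns an upper bound on entanglement into a lower bound that is exact for flat continua in the energy partition. The cost is one more scanned delay and interferometric stability in the XUV. The protocol inherits the KRAKEN description of the probe, so energy- or angle-dependent continuum--continuum couplings would require corrections. It remains to be tested in an experiment. Because it allows any finite number of levels and resonant amplitudes, molecules with overlapping vibrational channels are a natural next target.

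\clearpage
\section*{Supplementary material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\paragraph*{S1. Statistical error}

We construct pattern functions, as is done in homodyne tomography~\cite{Lvovsky}. Let $E_0$ be a reference energy, and let $b^2\geq\int dE\,(E-E_0)^2\Gamma(E,E)$. For $m=0,1$, define the Schwartz functions
\[
g_m(\nu,T)=\frac1{2\pi}\int dE\,e^{-iET}(E-E_0)^m\,O(E+\nu,E),
\]
and set $g(\nu,T,y)=[(y-E_0+I_2)g_0-g_1]/\Delta$. Fourier inversion gives
\[
\int dT\,e^{iET}g(\nu,T,E-I_j)=\frac{I_2-I_j}{\Delta}\,O(E+\nu,E)=\delta_{j1}\,O(E+\nu,E).
\]
Since $g$ is affine in $y$ and the spectrometer is unbiased, Eq.~\eqref{eq:signal} yields
\begin{equation}
4\int d\nu\,dT\,\big\langle e^{-i(\alpha-\beta)}g\big\rangle
=\int d\nu\,dE\,O(E+\nu,E)\,\sigma_1(E,E+\nu)=\tr(O\sigma_1).
\label{eq:pattern}
\end{equation}
The integrals converge absolutely, because $|\sigma_j(E,E')|^2\leq\sigma_j(E,E)\sigma_j(E',E')$.

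After the phase average, the true energy of a detected electron is $E-I_j$ or $E-I_j-\nu$, with $(j,E)$ distributed according to $\sigma_j(E,E)$. The rms value of $y-E_0+I_2$ is therefore at most $b+\Delta+|\nu|+w$. Put
\[
G(\nu,T)=\frac{|g_1|+(b+\Delta+|\nu|)|g_0|}{\Delta},\qquad Z=\int d\nu\,dT\,G<\infty.
\]
Since $G\geq|g_0|$, we have $\langle|g|^2\rangle\leq(1+w/\Delta)^2G^2$.

Draw $(\nu,T)$ with density $G/Z$. The mean yield does not depend on these settings, so the detected events have the same density. By Eq.~\eqref{eq:pattern}, the variable $4Ze^{-i(\alpha-\beta)}g/G$ has mean $\tr(O\sigma_1)$. Its mean squared modulus is at most $16Z^2(1+w/\Delta)^2$. Averaging $N$ events proves Eq.~\eqref{eq:error}. Channel 2 is treated by exchanging the labels.

The same argument with $g=g_0$ and $G=|g_0|$ estimates $\tr(O\sum_j\sigma_j)$, for any $n$ and without using $y$. Its rms error is at most $4Z_0/\sqrt N$, where $Z_0=\int d\nu\,dT\,|g_0|$.

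\paragraph*{S2. Comparison with single-pulse schemes}

Let $f_0(E)\propto e^{-(E-E_0)^2/4b^2}$ be normalized, and let $f_L=e^{i(E-E_0)L}f_0$. Their overlap $e^{-b^2L^2/2}$ is real. The two hypotheses for $\Gamma$ are the pure state $(f_0+if_L)/\sqrt2$ and the equal mixture of $f_0$ and $f_L$. The two density matrices differ by $O/2$, where
\[
O=i\big(\ket{f_L}\bra{f_0}-\ket{f_0}\bra{f_L}\big).
\]

\textit{Lower bound.} Let $\mathcal N$ be the channel that shifts the energy by a Gaussian random amount of variance $w^2$. The spectrometer is $\mathcal N$ followed by an ideal energy measurement. By assumption $\mathcal N$ commutes with the probe. For a flat continuum it also commutes with the map from $\Gamma$ to the electron state. Each event is therefore a measurement on one copy of $\mathcal N(\Gamma)$.

In the time domain, with the carrier removed, $\mathcal N(\ket{f_L}\bra{f_0})$ has the kernel
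\[
\sqrt{2b^2/\pi}\,\exp\big[-b^2(t-L)^2-b^2t'^2-w^2(t-t')^2/2\big].
\]
Substitute $t=L-t_0+x$ and $t'=t_0+x'$, with $t_0=w^2L/[2(b^2+w^2)]$. The linear terms cancel. What remains is $e^{-\theta}$ times the kernel of the state $\mathcal N(\ket{f_0}\bra{f_0})$, where $\theta=b^2w^2L^2/[2(b^2+w^2)]$. Translations are unitary, so the trace norm is $e^{-\theta}$.

The two blurred states are thus at trace distance at most $e^{-\theta}/2$, and $N$ copies are at distance at most $Ne^{-\theta}/2$. Success with probability $2/3$ requires distance at least $1/3$. This proves Eq.~\eqref{eq:lower}.

\textit{Upper bound.} For the operator $\ket{f_0}\bra{f_0}$, one finds $|g_0|=(2\pi)^{-1}e^{-\nu^2/8b^2-b^2T^2/2}$, so $Z_0=2$. Replacing one factor $f_0$ by $f_L$ only translates $|g_0|$ in $T$. Hence $Z_0\leq4$ for $O$. Since $\sum_j\sigma_j=\Gamma$ for a flat continuum, Section S1 estimates $\tr(O\Gamma)$ with rms error at most $16/\sqrt N$. Its values under the two hypotheses differ by $\tr O^2/2=1-e^{-b^2L^2}>0.98$. With a threshold halfway between them, Chebyshev's inequality bounds the error probability by $256/(0.49^2N)$. This is below $1/3$ for $N=3200$.

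\paragraph*{S3. Lower bound on the distillable entanglement}

Denote the ion by $A$ and the whole electron by $B$. Purify $\varrho$ as
\[
\ket\Psi=\int dE\,V\ket E\otimes\ket{v_E}_R,\qquad\langle v_{E'}|v_E\rangle=\Gamma(E,E').
\]
All entropies below are finite, because $S(R)=S(\Gamma)$ is finite and $A$ has finite dimension.

The hashing inequality~\cite{DW} states that $D\geq S(B)-S(AB)$. It extends to our infinite-dimensional $B$: the electron can be truncated locally, and the conditional entropy $S(A|B)$ is continuous in trace norm, uniformly in the dimension of $B$~\cite{AF}. Thus
\begin{equation}
D\geq S(B)-S(R).
\label{eq:hashing}
\end{equation}

Copy the level index coherently into a register $J$, a device also used in Ref.~\cite{Coles}, and mark entropies of the new state by a prime. The states of $B$ and of $R$ do not change. The state of $JABR$ is pure, so $S'(JB)=S'(AR)$. Therefore
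\begin{equation}
S(B)-S(R)=S'(A|R)-S'(J|B).
\label{eq:split}
\end{equation}
In the state of $JB$, the register $J$ is classical. Discarding $\mathcal K$ cannot lower a conditional entropy, so
\begin{equation}
S'(J|B)\leq H(p)-\chi,
\label{eq:JB}
\end{equation}
where $H$ is the Shannon entropy.

The new state of $AR$ has no coherence between levels. Within one level, the electron energy fixes $E$, so tracing out $B$ also removes all terms with $E\neq E'$. This state is therefore
\[
\int dE\,\Big[\bigoplus_jq_j(E)\,\tau_j(E)\Big]\otimes\ket{v_E}\bra{v_E},
\]
where $q_j=\|c_j\|^2$ and $q_j\tau_j=\tr_{\mathcal K}\ket{c_j}\bra{c_j}$. It is a mixture of product states with weights $\Gamma(E,E)$. Concavity of the conditional entropy gives
\begin{equation}
S'(A|R)\geq\int dE\,\Gamma(E,E)\Big[H(q(E))+\sum_jq_j(E)S(\tau_j(E))\Big]=H(p)-\eta+\mu,
\label{eq:AR}
\end{equation}
where $\mu\equiv\sum_j\int dE\,\sigma_j(E,E)S(\tau_j(E))$. Equations~\eqref{eq:hashing}--\eqref{eq:AR} prove Eq.~\eqref{eq:main}.

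In the energy partition each $\tau_j$ is pure, so $\mu=0$. For a closed-shell atom and light polarized along $z$, the vector $c_j(E)$ has total angular momentum 1 and projection 0. It is an eigenvector of the joint rotations by $\pi$ about $z$ and about $y$. Hence $\tau_j(E)$ commutes with the corresponding rotations of the ion. These anticommute, since the ion has half-integer angular momentum. Every eigenvalue of $\tau_j(E)$ is then degenerate and at most $1/2$, so $\mu\geq1$.

\paragraph*{S4. Exact value for a flat continuum}

In the basis $\ket t$ conjugate to the energy, a shift by $I_j$ is a phase factor. For constant $c_j$,
\[
\ket\Psi=\int dt\,\ket{\Phi_t}\otimes\ket t\otimes\ket{\tilde v_t},\qquad
\Phi_t=\sum_je^{iI_jt}c_j,
\]
where $\tilde v_t$ is the Fourier transform of $v_E$. The state of $AR$ is $\int dt\,\tr_{\mathcal K}(\ket{\Phi_t}\bra{\Phi_t})\otimes\ket{\tilde v_t}\bra{\tilde v_t}$. It can be produced from $\varrho$ by acting on $B$ alone: discard $\mathcal K$, measure $t$, and prepare $\tilde v_t/\|\tilde v_t\|$. Thus $\varrho$ is degradable, by the mechanism known for dephasing channels~\cite{DS}.

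For degradable states Eq.~\eqref{eq:hashing} is an equality~\cite{LDS}. We recall the argument, to show that it needs only finite entropies. A one-way protocol on $N$ copies applies an instrument to the ions, with outcome $X$ and output $A'$, and then a decoder to the electrons. By data processing and continuity~\cite{AF}, its asymptotic rate is at most the limit superior of $-S(A'|B^NX)/N$. Refining $X$ until each outcome has one Kraus operator cannot lower this quantity. The state of $A'B^NR^N$ is then pure for each outcome, and
\begin{align*}
-S(A'|B^NX)&=S(B^N|X)-S(R^N|X)\\
&=N[S(B)-S(R)]-[I(X\!:\!B^N)-I(X\!:\!R^N)],
\end{align*}
where $I(\,\cdot:\cdot\,)$ is the mutual information. The last bracket is nonnegative, by degradability and data processing. Hence $D=S(B)-S(\Gamma)$.

The electron state is $\sum_jp_j\kappa_j\otimes\rho_j$ in the particle partition and $\rho$ in the energy partition. Each $\rho_j$ is a translate of $\Gamma$, so $S(\rho_j)=S(\Gamma)$. This proves Eq.~\eqref{eq:exact}.

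\paragraph*{S5. Finitely many subdiagonals}

The map $\psi\mapsto d^{-1/2}\big(\psi(\epsilon+k\delta)\big)_{k=0}^{d-1}$ is an isometry from $L^2(\mathbb R)$ into $L^2(\mathbb R)\otimes\mathbb C^d$. Followed by a measurement of $\epsilon$, it is a channel that takes $\rho_j$ to $m_j$. Data processing gives Eq.~\eqref{eq:finite}.

For the limit, define a recovery channel that, given $\epsilon$, sends the $k$th basis vector to the normalized indicator function of $[\epsilon+k\delta,\epsilon+(k+1)\delta)$. Let $\psi$ be continuous and supported in an interval of length $\ell$. For all $\epsilon$ in a set of measure $d\delta-\ell$, the recovered vector is $(d\delta)^{-1/2}$ times a step approximation of $\psi$. This approximation converges in $L^2$ as $\delta\to0$, uniformly in $\epsilon$. The recovered state therefore has overlap at least $[1-\ell/(d\delta)][1-o(1)]$ with $\ket\psi\bra\psi$.

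Finite mixtures of such states are dense and channels contract the trace distance, so every $\rho_j$ is recovered in the limit. The Holevo information of the recovered states is at most $\chi_{\delta,d}$, and it tends to $\chi$ by continuity~\cite{AF}. Hence $\chi_{\delta,d}\to\chi$.

\paragraph*{S6. The purity inequality}

In this proof we use natural logarithms. For $\gamma>1/2$, put $r=\sqrt{2\gamma-1}$. Differentiation gives
\[
u\equiv-s'(\gamma)=\frac{\operatorname{artanh}r}{r}\geq1,\qquad
v\equiv-s''(\gamma)=\frac1{r^2}\Big(\frac1{1-r^2}-u\Big)\geq0.
\]
For $\gamma<1/2$ we have $u=1$ and $v=0$. The function $s$ is thus decreasing and concave, and $s'$ is continuous at $1/2$.

Let $\rho$ be a finite-dimensional state of full rank, with eigenvalues $\lambda_1\geq\lambda_2\geq\cdots$ and purity $\gamma\neq1/2$. Let $X$ be Hermitian and traceless. The second derivative of $S(\rho)-s(\tr\rho^2)$ along $X$ is nonpositive if and only if
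\begin{equation}
\sum_{k,l}\frac{|X_{kl}|^2}{\Lambda(\lambda_k,\lambda_l)}\geq2u\tr X^2+4v\,(\tr\rho X)^2.
\label{eq:hessian}
\end{equation}
Here $\Lambda(x,x')=(x-x')/(\ln x-\ln x')$ is the logarithmic mean, with $\Lambda(x,x)=x$. We treat the off-diagonal and diagonal parts of $X$ separately.

\textit{Off-diagonal part.} We need $\Lambda(\lambda_k,\lambda_l)\leq1/(2u)$ for $k\neq l$. For $\gamma<1/2$, this follows from $\Lambda\leq(\lambda_k+\lambda_l)/2\leq1/2$. For $\gamma>1/2$, we have $\lambda_1\geq\gamma>1/2$ and $\gamma\leq\lambda_1^2+(1-\lambda_1)^2$. Hence $r_1\equiv2\lambda_1-1\geq r$. Since $\Lambda$ increases in each argument,
\[
\Lambda(\lambda_k,\lambda_l)\leq\Lambda(\lambda_1,1-\lambda_1)=\frac{r_1}{2\operatorname{artanh}r_1}\leq\frac1{2u}.
\]

\textit{Diagonal part.} Put $x_k=X_{kk}$, $Q=\sum_kx_k^2/\lambda_k$ and $W=\operatorname{diag}(\lambda)-\lambda\lambda^{\mathsf T}$. Since $\sum_kx_k=0$, the Cauchy--Schwarz inequality gives, for every real vector $z$,
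\[
(z\cdot x)^2=\Big[\sum_k(z_k-z\cdot\lambda)x_k\Big]^2\leq(z^{\mathsf T}Wz)\,Q.
\]
The choices $z=x$ and $z=\lambda$ yield $|x|^2\leq\|W\|Q$ and $(\lambda\cdot x)^2\leq(\sum_k\lambda_k^3-\gamma^2)Q$. It remains to show that
\begin{equation}
2u\|W\|+4v\Big(\sum_k\lambda_k^3-\gamma^2\Big)\leq1.
\label{eq:diag}
\end{equation}
The absolute row sums of $W$ are $2\lambda_k(1-\lambda_k)\leq1/2$, which settles the case $\gamma<1/2$.

For $\gamma>1/2$, put $\zeta=1-\gamma=(1-r^2)/2$ and $e_3=\sum_{k<l<m}\lambda_k\lambda_l\lambda_m\geq0$. Newton's identity reads $\sum_k\lambda_k^3=1-3\zeta/2+3e_3$. It gives
\[
\sum_k\lambda_k^3-\gamma^2=\frac{\zeta r^2}{2}+3e_3,\qquad
\tr W^2=\gamma-2\sum_k\lambda_k^3+\gamma^2=\zeta^2-6e_3.
\]
Hence $\|W\|\leq\sqrt{\zeta^2-6e_3}\leq\zeta-3e_3/\zeta$. The left side of Eq.~\eqref{eq:diag} is then at most
\[
2\zeta(u+vr^2)-\frac{6e_3}{\zeta}(u-2\zeta v)=1-\frac{6e_3}{\zeta}\,\frac{u-1}{r^2}\leq1.
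\]
This proves Eq.~\eqref{eq:hessian}.

Along a nontrivial segment of states the purity equals $1/2$ at no more than two points, and the first derivative is continuous there. So $S(\rho)-s(\tr\rho^2)$ is concave on states of full rank, and by continuity on all finite-dimensional states. Jensen's inequality gives Eq.~\eqref{eq:purity}. In infinite dimension, apply it after truncation channels that converge to the identity. These cannot raise $\chi$, and the purities converge.

\textit{Upper bound in Eq.~\eqref{eq:argon}.} In the energy partition of a flat two-level target, the ionic side is a qubit. Decompose $\varrho$ into pure states. A component whose electron state has purity $\gamma_k$ has entanglement $s(\gamma_k)$. The mean of the $\gamma_k$ is at least $\gamma$, by convexity of the purity. Since $s$ is concave and decreasing, the entanglement of formation is at most $s(\gamma)$, and so is $D_{\rm energy}$.

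\textit{Sharpness of the lower bounds.} Equation~\eqref{eq:purity} is an equality for states on a common two-dimensional subspace. Flat continua approach this case. As $b\to\infty$ at fixed $L$, the wave packets $f_0$ and $f_L$ of Section S2 become orthogonal, and an energy shift by $\Delta$ acts on their span as $\operatorname{diag}(1,e^{i\Delta L})$. Choose $\Gamma$ on this span, with an equatorial Bloch vector and purity $\gamma_0$. For the argon weights $2/3$ and $1/3$, the limiting purity satisfies
\[
2\gamma-1=(2\gamma_0-1)\,\frac{5+4\cos(\Delta L)}{9}.
\]
Varying $L$ reaches every pair $(\gamma_0,\gamma)$ in Table~\ref{tab}. By continuity of $\chi$ and Eq.~\eqref{eq:exact}, $D_{\rm energy}$ tends to $s(\gamma)-s(\gamma_0)$. For $s$-wave emission $D_{\rm particle}$ is exactly one ebit larger. Any stronger bound therefore needs more information than the two purities, such as the partial-wave composition.

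\end{document}
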